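# Non-Abelian Einstein-Born-Infeld Solutions with Arbitrary Node Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that SU(2) Einstein-Born-Infeld theory has regular and black hole solutions with any number $n\ge1$ of nodes, for every coupling $\gamma>0$ and every horizon radius. We determine their limit for $n\to\infty$ and the sharp rates at which masses and temperatures approach it. The rates are exponential, with explicit exponents, except for the regular solutions at the critical coupling $\gamma=1/2$. There the mass deficit is asymptotic to $0.616\ldots\,n^{-3}$, contrary to the exponential convergence inferred from numerical work.

## 1 Introduction

Born-Infeld (BI) electrodynamics was devised to give point charges a finite energy [1], and its non-abelian versions appear in string theory [2]. The BI action breaks scale invariance. With the ordinary trace, SU(2) BI theory therefore admits particle-like solutions already in flat space. Gal'tsov and Kerner found them numerically and outlined an existence argument [3].

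These solutions resemble the regular [4] and black hole [5] solutions of Einstein-Yang-Mills (EYM) theory. In the EYM case existence is a theorem [6,7], the limit of large node number is understood [7,8], and exponential laws for the masses are known [7,9].

The solutions of SU(2) Einstein-Born-Infeld (EBI) theory were computed by Wirschins, Sood and Kunz for $n\le5$ [10]. They observed an approach to magnetically charged abelian solutions, identified the critical coupling $\gamma_{\rm cr}=1/2$, and reported exponential convergence of the masses of the regular solutions at $\gamma_{\rm cr}$. Dyadichev and Gal'tsov followed the solutions numerically from weak to strong gravity [11]. They suggested that existence could be shown along the lines of [3,7], but gave no proof. Recent constructions for a related non-linear Lagrangian are also numerical [12].

Here we prove existence for all $n$, all $\gamma$ and all horizon radii $x_{\rm H}$ (Theorem 1), and we identify the limiting solutions (Theorem 2). We then obtain two-sided convergence rates for every choice of $\gamma$ and $x_{\rm H}$ (Theorems 3–5). In particular, Theorem 3 shows that the convergence of the regular solutions at $\gamma_{\rm cr}$ is algebraic.

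The radial variable $\tau$, the shooting scheme and the division into inner and outer regions are adapted from Breitenlohner, Forgács and Maison [7]. In flat space the BI gauge field equation was read as an oscillator with variable friction in [3].

## 2 SU(2) EBI Equations of Motion

As in [10], the Lagrangian is
$$
L=\frac{R}{16\pi G}+\beta^2\left(1-\sqrt{1+\frac{F^a_{\mu\nu}F^{a\mu\nu}}{2\beta^2}-\frac{(F^a_{\mu\nu}\tilde F^{a\mu\nu})^2}{16\beta^4}}\right),
$$
and the fields are
$$
ds^2=-A^2N\,dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad A^a_0=0,\quad A^a_i=\epsilon_{aik}r^k\frac{1-w}{er^2}.
$$
Put $x=\sqrt{e\beta}\,r$, $N=1-2\mu/x$, $\gamma=4\pi G\beta/e$ and
$$
u=1-w^2,\qquad \sigma=\sqrt{x^4+1},\qquad q=\sqrt{x^4+u^2},\qquad S=\sqrt{q^2+2x^2Nw'^2}.
$$
The field equations are
$$
\mu'=\gamma(S-x^2),\qquad \frac{A'}{A}=\frac{2\gamma xw'^2}{S},\qquad \left(\frac{ANx^2w'}{S}\right)'=-\frac{Auw}{S}. \tag{1}
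$$

A *regular solution* has a smooth origin, with $\mu(0)=0$ and $w=1-bx^2+\dots$. We assign it the value $x_{\rm H}=0$. A *black hole solution* is smooth at $x_{\rm H}>0$, with $N(x_{\rm H})=0<N'(x_{\rm H})$. By the symmetry $w\to-w$ we take $w_{\rm H}=w(x_{\rm H})\ge0$. In both cases we require $N>0$ for $x>x_{\rm H}$, and $A\to1$, $w\to\pm1$, $\mu\to M<\infty$ at infinity.

### Autonomous form

Let $\nu=\sqrt N$, and let a dot denote $d/d\tau=x\nu\,d/dx$. Define
$$
v=\frac{q\dot w}{S},\qquad Z=x\nu A,\qquad \kappa=\frac{\dot Z}{Z},\qquad k=\kappa-\nu,\qquad E=v^2+w^2-\tfrac12w^4 .
$$
The function $g=q^2/S$ satisfies $g^2=q^2-2v^2=\sigma^2-2E$ and $S=g+2v^2/g$. We write $s=q/g\ge1$. Equations (1) read
$$
\dot\nu=\tfrac12(1-\nu^2)-\gamma(S-x^2),\qquad \frac{\dot A}{A}=\frac{2\gamma v^2}{\nu g},\qquad \Big(\frac{Zv}{q}\Big)^{\!\cdot}=-\frac{Zuw}{S}. \tag{2}
$$
Expanding the last two, we obtain
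$$
\dot x=\nu x,\qquad \dot w=sv,\qquad \dot v=-\Gamma v-suw,\qquad \dot\nu=\nu k-\frac{2\gamma v^2}{g}, \tag{3}
$$
where $\Gamma=\kappa-2\nu x^4/q^2$. It follows that
$$
\dot E=-2\Gamma v^2,\qquad \dot g=\frac{2\nu x^4}{S}+\frac{2\kappa v^2}{g}. \tag{4}
$$
The two expressions for $\dot\nu$ agree exactly when
$$
\nu(\nu+2k)=\kappa^2-k^2=F,\qquad F:=1-2\gamma(g-x^2). \tag{5}
$$
Differentiating (5) gives
$$
\dot k=-\kappa k+2\gamma x^2(1-x^2/S),\qquad\text{so that}\qquad 0\le (Zk)^{\cdot}\le2\gamma x^2Z. \tag{6}
$$
The lower bound is the familiar monotonicity of the Komar mass $Zk$.

Equations (3) and (6) form an autonomous system for $(x,w,v,\nu,k)$. It is analytic wherever $g>0$, including at $x=0$ and $\nu=0$, and it preserves (5). Its orbits with $x,\nu>0$ that satisfy (5) solve (1).

### Local solutions

*Origin.* Put $x^2=q\cos\psi$, $u=q\sin\psi$ and $U=v/q$, so that $s=(1-2U^2)^{-1/2}$. With $\kappa=(F+\nu^2)/2\nu$ and $w=\sqrt{1-u}$ the system becomes
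$$
\dot q=2q(\nu\cos^2\psi-wsU\sin\psi),\qquad \dot\nu=\tfrac12(1-\nu^2)-\gamma q(s-\cos\psi),
$$
$$
\dot\psi=-2\cos\psi\,(wsU+\nu\sin\psi),\qquad \dot U=-\kappa U-\frac{w\sin\psi}{s}.
$$
It has a curve of rest points $q=0$, $\nu=1$, $sU=-\sin\psi_0$, each with eigenvalues $2,0,-1,-3$. Each rest point has a one-dimensional unstable manifold. This is an analytic graph over $q$ and depends continuously on $\psi_0\in[0,\pi/2]$. We put $\tau=0$ at a fixed small $q>0$.

For $\psi_0<\pi/2$ this orbit is the unique solution with a smooth origin and $2b=\tan\psi_0$. For $\psi_0=\pi/2$ it has $x\equiv0$ and $k\equiv0$, and it represents $b=\infty$.

*Horizon.* Use (2) for $\dot\nu$, and put $y=(x-x_{\rm H},\,w-w_{\rm H},\,\nu,\,v,\,k+\nu/2-1/\tau)$. Then
$$
\tau\dot y=-\Lambda y+\tau f(\tau,y,w_{\rm H}),\qquad \Lambda={\rm diag}(0,0,0,1,2),
$$
with $f$ analytic. The equation $y(\tau)=\tau\int_0^1t^\Lambda f(t\tau,y(t\tau),w_{\rm H})\,dt$ is a contraction on a small complex disc. So there is a unique solution with $y(0)=0$, analytic in $\tau$ and $w_{\rm H}$ (cf. [7]). The difference $C$ of the two sides of (5) is bounded and obeys $\dot C=-\kappa C$, hence it vanishes.

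By uniqueness $x,w$ are even in $\tau$ and $v,\nu$ are odd, with
$$
v=-\tfrac12u_{\rm H}w_{\rm H}\tau+\dots,\qquad \nu=\tfrac12F_{\rm H}\tau+\dots,\qquad F_{\rm H}=1-2\gamma(q_{\rm H}-x_{\rm H}^2).
$$
For $F_{\rm H}>0$ the solution is therefore analytic in $x$, with $N'(x_{\rm H})=F_{\rm H}/x_{\rm H}$. For $F_{\rm H}=0$ and $0<w_{\rm H}<1$, the last equation of (3) shows that $\nu$ begins with a negative multiple of $\tau^3$.

## 3 Embedded Abelian BI Solutions

For $w\equiv0$ the function $F$ becomes $F_0(x)=1-2\gamma(\sigma-x^2)$, which increases from $1-2\gamma$ to $1$. For $\gamma>1/2$ it vanishes at the extremal radius
$$
x_{\rm e}=\sqrt{\gamma-1/(4\gamma)}
$$
[10]. For $\gamma\le1/2$ we set $x_{\rm e}=0$. With $x_*=\max(x_{\rm H},x_{\rm e})$, the abelian solution relevant to us is
$$
A=1,\qquad \mu_0(x)=\frac{x_*}{2}+\gamma\int_{x_*}^x\big(\sqrt{t^4+1}-t^2\big)\,dt,\qquad M_\infty=\mu_0(\infty). \tag{7}
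$$
Its metric function $N_0=1-2\mu_0/x$ satisfies $(xN_0)'=F_0$.

The autonomous system has a rest point with $w=v=0$ and $\Gamma=\kappa_*\in[0,1)$:
$$
\begin{aligned}
&\text{the cone, for }\gamma\le\tfrac12: && x=k=0,\quad \nu=\kappa_*=\sqrt{1-2\gamma},\\
&\text{the throat, for }\gamma>\tfrac12: && x=x_{\rm e},\quad \nu=0,\quad k=\kappa_*=\sqrt{\frac{4\gamma^2-1}{4\gamma^2+1}}.
\end{aligned} \tag{8}
$$
At the throat $F_0'(x_{\rm e})=2\kappa_*^2/x_{\rm e}$. Note that $\kappa_*$ vanishes precisely at $\gamma_{\rm cr}$.

We need two tools for comparing a non-abelian orbit with (7). The first is an exact identity. Put
$$
\delta=\mu_0-\mu=\tfrac12x(N-N_0),\qquad D=\delta+\gamma x\nu\,\frac{wv}{q}.
$$
From (2),
$$
\dot D=\gamma x\nu\Big[\sigma-S+\frac{\dot w^2-uw^2}{S}\Big]-\frac{2\gamma^2xwv^3}{qg}.
$$
Since $S^2-\sigma^2=2\dot w^2-2w^2+w^4$, all terms quadratic in the gauge field cancel:
$$
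\dot D=\frac{\gamma x\nu}{2S}\big[w^4-(S-\sigma)^2\big]-\frac{2\gamma^2x\,wv^3}{qg}. \tag{9}
$$

The second tool counts nodes. We write $f\lesssim h$ for $f\le{\rm const}\cdot h$, and $f\asymp h$ if $f/h$ lies between positive constants. Consider the region
$$
|w|\le1,\qquad |v|\le3,\qquad 0\le\nu\le1,\qquad g\ge\tfrac12. \tag{10}
$$
There $s=1+O(E)$, $|S-\sigma|\lesssim E/\sigma$ and $|\dot D|\lesssim xE^2$.

**Lemma 1.** *Let an orbit with $E>0$ lie in (10) on an interval $J$, and let $a(\tau)$ be a $C^1$ function with $|a|\le1$. Put*
$$
\Omega=\sqrt{1-a^2/4},\qquad \zeta=v+(a/2+i\Omega)w,\qquad \chi=|\Gamma-a|+|\dot a|+E .
$$
*Then $|\zeta|^2\asymp E$ and*
$$
\dot\zeta/\zeta=-a/2+i\Omega+O(\chi). \tag{11}
$$
*If $\int_J\chi\,d\tau=O(1)$, then $ZE/\sigma$ is constant on $J$ up to bounded factors, and $w$ has $\pi^{-1}\int_J\Omega\,d\tau+O(1)$ zeros in $J$.*

*Proof.* We have $|\zeta|^2=v^2+awv+w^2\asymp E$. By (3), $\dot w=v+O(\chi|\zeta|)$ and $\dot v=-av-w+O(\chi|\zeta|)$, which gives (11). Moreover
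$$
(\ln (Z/\sigma))^{\cdot}=\kappa-2\nu x^4/\sigma^2=a+O(\chi),
$$
so $(\ln(Z|\zeta|^2/\sigma))^{\cdot}=O(\chi)$. Finally, $w$ vanishes exactly when $\arg\zeta\in\pi\mathbb Z$, and there $(\arg\zeta)^{\cdot}=s\Omega>0$. ∎

## 4 Existence of Non-Abelian Solutions

**Theorem 1.** *For every $\gamma>0$, $x_{\rm H}\ge0$ and $n\ge1$ there is a solution whose gauge field function $w$ has exactly $n$ zeros. It is regular for $x_{\rm H}=0$ and a black hole for $x_{\rm H}>0$.*

Fix $\gamma$ and $x_{\rm H}$, and label the local solutions by $p\in[0,1]$. For $x_{\rm H}=0$ let $\psi_0=\pi p/2$. For $x_{\rm H}>0$ let $w_{\rm H}$ decrease linearly in $p$ from $1$ to the smallest $w_{\rm H}\ge0$ with $F_{\rm H}\ge0$. This last value is $0$ if $x_{\rm H}\ge x_{\rm e}$. Otherwise it lies in $(0,1)$ and has $F_{\rm H}=0$. The orbit $p=0$ is the vacuum $w\equiv1$.

Once $|w|>1$ and $wv>0$, the last equation of (2) makes $|w|$ increase from then on. The sets $\{v=0,\ w=0\}$ and $\{v=0,\ w=\pm1\}$ are invariant. Hence every solution with non-constant $w$ has $0<p<1$, satisfies $|w|<1$ for $x>x_{\rm H}$, and has only simple zeros. We follow each orbit as long as $\nu>0$ and $|w|<1$.

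**Lemma 2.** *Each orbit with $0<p<1$, and also the orbit $x\equiv0$, is of exactly one of the following types.*

1. *Escaping: it reaches $|w|=1$ at finite $\tau$, with $\nu>0$ and $v\neq0$.*
2. *Closing: $\nu$ changes sign at finite $\tau$, with $|w|<1$.*
3. *Flat: it is a solution in the sense of Section 2, with finitely many zeros.*
4. *Oscillating: it tends to the rest point (8) and has infinitely many zeros. For $\gamma\le1/2$ this requires $x\equiv0$, and for $\gamma>1/2$ it requires $x\not\equiv0$ and $x_{\rm H}<x_{\rm e}$.*

*Proof.* The initial value of $Zk$ is zero at the origin and positive at a horizon. By (6), $k\ge0$, so $\kappa\ge\nu>0$. By (4), $g$ is non-decreasing and thus stays away from zero. Also $\nu\le1$, because $\mu\ge0$, or because $\nu^2=F$ when $x\equiv0$. Hence $\Gamma\ge-1$.

Initially $E\le1/2$. On an interval where $E>1/2$ we have $v\ne0$, so $w$ is monotonic there, while $(\sqrt E)^{\cdot}\le|v|\le|\dot w|$. Therefore
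$$
|v|\le\sqrt E\le2^{-1/2}+2<3 .
$$
Since $\dot k\le2\gamma x^2-k^2$, the forward orbit remains in a compact subset of $\{g>0\}$ as long as $x$ is bounded. As $\dot x\le x$, it can end at finite $\tau$ only through $|w|=1$ or $\nu=0$.

If $\nu=0$, then (5) gives $q\ge g>x^2$, so $|w|<1$. By (3) the function $\nu\exp(-\int k\,d\tau)$ is strictly decreasing, since $v$ vanishes on no interval. So $\nu$ changes sign. This gives types 1 and 2.

For large $x$ the bound on $v$ gives $S-x^2=O(x^{-2})$ and $g-x^2=O(x^{-2})$. Together with $2\mu\le x$, this bounds $\mu$ uniformly in $p$. By (5), and again uniformly in $p$,
$$
\nu=1+O(1/x),\qquad \Gamma=-1+O(1/x),\qquad s=1+O(x^{-4}). \tag{12}
$$
Choose $X$ so that $\nu\ge1/2$, $\Gamma\le-1/2$ and $s\le2$ for $x\ge X$. In that region
$$
\dot E\ge v^2\ge\tfrac12|v||\dot w|. \tag{13}
$$
If $x\to\infty$, then $E$ has a positive limit and $\int v^2d\tau<\infty$. As $\dot v$ is bounded, $v\to0$. So $w$ has a non-zero limit, which by (3) is $\pm1$. Since $\mu'=O(x^{-2})$ and $A'/A=O(x^{-3})$, the orbit is of type 3 after normalizing $A$.

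There remains an orbit that exists for all later $\tau$ with bounded $x$. The monotonic functions $x$ and $g$ are constant on its limit set, so $\kappa v^2=0$ there by (4). If $v\ne0$ on some interval of an orbit in the limit set, then $\nu=k=0$ on that interval, contradicting (3). Thus $v=0$ and $uw=0$ on the limit set.

- If $x\equiv0$, then $u=q\ge g>0$. So $w=0$, and (5) gives $\nu^2=1-2\gamma$.
- Otherwise $\nu=0$ and $F=0$, so $u>0$. Hence $w=0$, $\gamma>1/2$ and $x=x_{\rm e}$. Then $\dot k=\kappa_*^2-k^2$, whose only complete non-negative solution is $k=\kappa_*$.

In both cases (11) with $a=\kappa_*$ gives infinitely many zeros. ∎

By continuous dependence, closing is an open condition on $p$, and so is escaping with a given number of zeros. The number of zeros is lower semicontinuous in $p$.

**Lemma 3.** *Every orbit close to a flat orbit with $j$ zeros is either flat with $j$ zeros or escapes with $j$ or $j+1$ zeros. The same holds, with $j=0$, for small $p>0$.*

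*Proof.* On the given orbit choose a time beyond the last zero at which $x>X$, $|w|>1/2$ and $E>9/20$. Nearby orbits reach this time with the same inequalities and with $j$ zeros. For small $p$ this uses that $w$ decreases until its first zero, by (2). From then on $\nu\ge1/2$, so these orbits are flat or escaping.

To reach another zero, such an orbit must cross $0\le|w|\le1/2$, where $v^2\ge1/5$. By (13), $E$ grows by at least $1/(4\sqrt5)>1/20$ and so exceeds $1/2$. Then $|v|$ stays bounded below, and the orbit escapes with no further zero. ∎

*Proof of Theorem 1.* Let $P$ be the set of $p\in(0,1)$ whose orbit escapes with at most $n$ zeros or is flat with at most $n-1$ zeros. By Lemma 3, $P$ is open and contains all small $p$.

Orbits with $p$ near $1$ are closing or have more than $n$ zeros:

- For $x_{\rm H}=0$, the orbit $x\equiv0$ cannot escape, since $u\ge g$. So it is closing or oscillating.
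- For $0<x_{\rm H}<x_{\rm e}$, the orbit $p=1$ has $\nu<0$ for small $\tau>0$. Its neighbours are closing.
- For $x_{\rm H}>x_{\rm e}$, the orbit $p=1$ is the abelian black hole, on which $\Gamma\to-1$. For $x_{\rm H}=x_{\rm e}>0$ it has $w\equiv\nu\equiv0$ and $\Gamma=k=\kappa_*\coth\kappa_*\tau$. In both cases (11) gives $(\arg\zeta)^{\cdot}\ge1/2$ on arbitrarily long intervals for sufficiently close orbits, unless they close first.

Thus $\bar p=\sup P$ lies in $(0,1)\setminus P$. Being a limit of points of $P$, its orbit is not closing and has at most $n$ zeros. It is not escaping, since $\bar p\notin P$. So it is flat, and since $\bar p\notin P$ it has exactly $n$ zeros. ∎

## 5 Limiting Solutions

From now on $\gamma$ and $x_{\rm H}$ are fixed. For each $n$ we take *any* solution with $n$ nodes, denote its mass by $M_n$, and put
$$
\Delta_n=M_\infty-M_n=D(\infty).
$$
All estimates refer to large $n$, with constants independent of $n$. It suffices to prove them along subsequences on which $p_n\to p_\infty$.

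**Theorem 2.** *As $n\to\infty$, we have $M_n\to M_\infty$ and $(w,\mu,A)\to(0,\mu_0,1)$ locally uniformly on $x>x_*$. For regular solutions, $b_n\to\infty$ if $\gamma\le1/2$, while $b_n$ is bounded if $\gamma>1/2$.*

*Proof.* By openness and Lemma 3, the limiting orbit is not escaping, closing, flat or the vacuum. Nor is it the orbit $p=1$ for $0<x_{\rm H}<x_{\rm e}$. Lemma 2 leaves three cases.

- If $x_{\rm H}=0$ and $\gamma\le1/2$, then $p_\infty=1$, and the limiting orbit $x\equiv0$ tends to the cone.
- If $x_{\rm H}<x_{\rm e}$, then $p_\infty<1$, and the limiting orbit tends to the throat.
- If $x_{\rm H}\ge x_{\rm e}$ and $x_{\rm H}>0$, then $w_{\rm H}\to0$.

This proves the statement on $b_n$.

Take a large fixed time $\tau'$, or $\tau'=0$ in the third case. For large $n$ the values of $E$, $|x-x_*|$ and $|\delta|$ at $\tau'$ are then as small as we wish. For $\tau\ge\tau'$ the orbit lies in (10), and (4) gives $\dot E\le16\nu x^4E$. Hence
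$$
E(\tau)\le e^{4x^4}E(\tau'). \tag{14}
$$
So $E\to0$ locally uniformly on $x>x_*$. Since $|\delta'|\lesssim E/\sigma$ and $E$ is bounded, $\delta\to0$ uniformly on $x\ge x_*+\eta$ for each $\eta>0$. Then $A'/A=2\gamma v^2/(xNg)$ gives $A\to1$ there. ∎

Fix a small $\eta>0$. Define $\tau_2$ by $x(\tau_2)=x_*+\eta$, and put $\varepsilon=E(\tau_2)$, so that $\varepsilon\to0$.

**Lemma 4.** *For $\tau\ge\tau_2$ we have $E\lesssim\varepsilon x$, and $w$ has $\frac{\sqrt3}{2\pi}\ln\frac1\varepsilon+O(1)$ zeros there. Moreover*
$$
\Delta_n-D(\tau_2)\asymp\varepsilon. \tag{15}
$$

*Proof.* By the preceding proof, $\nu\asymp1$ and $Z/\sigma\asymp1/x$ for $\tau\ge\tau_2$, and (12) holds there. Let $\tau_3$ be the first later time at which $E$ equals a small fixed number $E_0$.

Take $a=-1$ in Lemma 1. Then $\int|\Gamma+1|\,d\tau=O(1)$, and (11) gives $E\lesssim e^{-(\tau_3-\tau)/2}$ on $[\tau_2,\tau_3]$. So $\int\chi\,d\tau=O(1)$, and $E\asymp\varepsilon x$ on this interval. Hence $x(\tau_3)\asymp1/\varepsilon$ and $\tau_3-\tau_2=\ln(1/\varepsilon)+O(1)$. With $\Omega=\sqrt3/2$ this gives the stated number of zeros up to $\tau_3$.

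Beyond $\tau_3$ we have $E_0\le E<1/2$. Between consecutive zeros $w^2$ reaches $E_0$, and $v^2\ge E_0/2$ while $w^2\le E_0/2$. By (13), $E$ gains at least $E_0/4$ each time. So only $O(1)$ zeros remain.

Now integrate (9) from $\tau_2$ to infinity. The term with $w^4$ is comparable to $\int w^4x^{-1}d\tau$. This is $O(\varepsilon)$, because $w^2\lesssim\min(\varepsilon x,1)$. It is also $\gtrsim\varepsilon$. Indeed, on $[\tau_3-10,\tau_3]$ we have $|\zeta|\asymp1$ and $\dot w=O(1)$, and $\arg\zeta$ advances by more than $\pi$. The other terms of (9) are $O(E^2x^{-3})$ and contribute $O(\varepsilon^2)$. ∎

It remains to control the inner region. Unless $x_{\rm H}>x_{\rm e}$, the limiting orbit tends to the rest point (8). We then fix a time $\tau_1>0$, independent of $n$, at which it is within $\eta/2$ of that point. A subscript $1$ denotes values at $\tau_1$. On $I=[\tau_1,\tau_2]$ we have $|x-x_*|\le\eta$, and $E=O(\eta^2)$ by (14).

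The number of zeros before $\tau_1$ is bounded, because the orbits converge there. When $w_{\rm H}\to0$ we use instead that $(w,v)/w_{\rm H}$ converges to a non-trivial solution of the linearized equations. If $n_I$ is the number of zeros in $I$, then
$$
\pi n=\pi n_I+\frac{\sqrt3}{2}\ln\frac1\varepsilon+O(1). \tag{16}
$$
Constants in the final estimates may depend on $\eta$ and $\tau_1$. Those against which $\eta$ is chosen small do not.

## 6 Regular Solutions

We begin with the critical coupling.

**Theorem 3.** *Let $\gamma=1/2$ and $x_{\rm H}=0$. Then*
$$
\Delta_n=\frac{K}{\Big(n-\dfrac{2\sqrt3}{\pi}\ln n+O(1)\Big)^{3}},\qquad K=\frac{B(\frac16,\frac13)^3}{18\sqrt3\,\pi^3}=0.616\ldots,
$$
*where $B$ is Euler's beta function.*

*Proof. Step 1: the friction.* For $\tau\le\tau_2$ we have $F=F_0+\sigma-g\ge F_0\ge x^2/2$, so $\kappa\ge x/2$ by (5). Then (6) gives
$$
Zk\le\int_{-\infty}^\tau x^2Z\,d\tau\le2x\int_{-\infty}^\tau\kappa Z\,d\tau=2xZ .
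$$
Thus $k\le2x$. On $I$ we have $F\asymp x^2+E$, so (5) yields
$$
\nu\asymp\kappa\asymp x+\sqrt E. \tag{17}
$$
Take $a=\kappa$ in Lemma 1. By (3), (6) and (17), $\chi=O(\nu^2)$. For small $\eta$, (11) gives $-|\zeta|^{\cdot}\gtrsim\kappa|\zeta|\gtrsim E$, so $\int_IE\,d\tau=O(\eta)$. Also $\int_Ix^2d\tau\lesssim\int_Ix\nu\,d\tau\le\eta$. Therefore $\int_I\nu^2d\tau=O(\eta)$. Since $\Omega=1+O(\nu^2)$, Lemma 1 gives
$$
ZE\asymp Z_1E_1\ \text{ on } I,\qquad \pi n_I=\tau_2-\tau_1+O(1). \tag{18}
$$

*Step 2: the size of $D$.* At the fixed time $\tau_1$ we have $x\to0$ and $k\to0$. Hence $N\to1-2\gamma g$ by (5), while $N_0\to1-2\gamma$. So
$$
D_1/x_1\to\gamma\,(1-g+\nu wv/u),
$$
evaluated on the limiting orbit. There $E\le1-g\le2E$ and $|\nu wv/u|\le\frac23E$. Thus $D_1\asymp x_1E_1$.

Since $k\ge0$, the ratio $x/Z$ is non-increasing, and (18) gives $xE\lesssim x_1E_1$ on $I$. Hence
$$
|D-D_1|\lesssim\int_IxE^2d\tau\lesssim\eta\,x_1E_1 .
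$$
The constants so far are independent of $\eta$. For small $\eta$ the number $d=D(\tau_2)$ therefore satisfies
$$
d\asymp x_1E_1,\qquad E\lesssim d/x\ \text{ on } I. \tag{19}
$$
In particular $d>0$ and $d\to0$.

*Step 3: the metric.* By (9), (3) and (17),
$$
\dot D=-\tfrac12xwv^3+O(x\nu E^2),\qquad (xv^4)^{\cdot}=-4xwv^3+O(x\nu E^2).
$$
So $D-xv^4/8$ has $x$-derivative $O(E^2)=O(d^2/x^2)$. Integrating back from $\tau_2$ gives $D=d+O(d^2/x)$. Put
$$
\rho^2=\frac{x^2}{3}+\frac{2d}{x}.
$$
By (17) and (19), $E\lesssim\rho^2$ and $\nu\lesssim\rho=O(\eta)$. Insert $N_0=x^2/3+O(x^4)$ into $\nu^2=N_0+2D/x-\nu wv/q$. This gives $(\nu+wv/2)^2=\rho^2+O(\rho^4)$. As $\nu+wv/2>0$ by (17), we find
$$
\nu=\rho-\tfrac12wv+O(\rho^3),\qquad \nu\asymp\rho. \tag{20}
$$

*Step 4: the inner nodes.* By (20),
$$
\int_{x_1}^{\eta}\frac{dx}{x\rho}=\int_I\frac\nu\rho\,d\tau=\tau_2-\tau_1-\int_I\frac{wv}{2\rho}\,d\tau+O\Big(\int_I\nu^2d\tau\Big).
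$$
The integral containing $wv$ is bounded. To see this, write $2wv=(w^2)^{\cdot}+O(E^2)$, integrate by parts, and use $|\dot\rho|\le\nu\rho$ and $\int_IE\,d\tau=O(1)$.

Since $E_1$ has a positive limit, (19) gives $x_1\asymp d$. Extending the $x$-integral to $(0,\infty)$ adds at most $\sqrt{2x_1/d}+\sqrt3/\eta=O(1)$. The substitution $x^3=6d\,t$ and (18) now give
$$
\pi n_I=c\,d^{-1/3}+O(1),\qquad c=\frac{1}{\sqrt3\,6^{1/3}}\int_0^\infty\frac{dt}{t^{5/6}\sqrt{1+t}}=\frac{B(\frac16,\frac13)}{\sqrt3\,6^{1/3}}. \tag{21}
$$

*Step 5: the outer amplitude.* Put $x_m=d^{1/3}$. On $x_1\le x\le x_m$ the change of $\ln(A\nu)$ is
$$
\int k\,d\tau\lesssim\int\frac{dx}{\rho}\le\int_0^{x_m}\sqrt{x/d}\;dx=O(1).
$$
On $x_m\le x\le\eta$ the change of $\ln A$ is, by (2) and (19), at most a constant times
$$
\int\frac{E\,dx}{x\rho^2}\lesssim d\int_{x_m}^\infty\frac{dx}{x^4}=O(1).
$$
Hence $A_1\nu_1\asymp\rho(x_m)\asymp d^{1/3}$, and $Z_1\asymp d^{4/3}$. Since $Z(\tau_2)\asymp1$, (18) gives $\varepsilon\asymp d^{4/3}$.

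By (15), $\Delta_n=d+O(d^{4/3})$, so $d^{-1/3}=\Delta_n^{-1/3}+O(1)$. Then (16) and (21) give
$$
\pi n=c\,\Delta_n^{-1/3}+\frac{2}{\sqrt3}\ln\frac1{\Delta_n}+O(1).
$$
It follows that $\ln(1/\Delta_n)=3\ln n+O(1)$. Solving for $\Delta_n$ proves the theorem, with $K=(c/\pi)^3$. ∎

Away from the critical coupling $\kappa_*$ is positive. We put
$$
\omega=\sqrt{\frac1{\kappa_*^2}-\frac14}=
\begin{cases}\sqrt{\dfrac1{1-2\gamma}-\dfrac14}, & \gamma<\tfrac12,\\[3mm] \sqrt{\dfrac{4\gamma^2+1}{4\gamma^2-1}-\dfrac14}, & \gamma>\tfrac12.\end{cases}
$$

**Theorem 4.** *Let $\gamma\ne1/2$ and $x_{\rm H}=0$. Then*
$$
\Delta_n\asymp\exp\Big(-\frac{2\pi n}{\sqrt3+2\omega}\Big).
$$

*Proof.* Take $a=\kappa_*$ in Lemma 1. We show below that $\int_I\chi\,d\tau=O(1)$ and $D(\tau_2)\asymp\varepsilon$. The first bound and (11) give $\kappa_*(\tau_2-\tau_1)=\ln(E_1/\varepsilon)+O(1)$, and so
$$
ZE\asymp\varepsilon\ \text{ on } I,\qquad \pi n_I=\omega\ln(E_1/\varepsilon)+O(1). \tag{22}
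$$
Since $E_1$ has a positive limit, the theorem then follows from (15) and (16).

*The case $\gamma<1/2$.* Here $\kappa^2\ge F\ge\kappa_*^2$. As in Step 1, (6) gives $k\le2\gamma x^2/\kappa_*$. By (5), $\nu$ and $\Gamma$ both equal $\kappa_*+O(x^2+E)$ on $I$. So $x$ grows exponentially, $E$ decays exponentially by (11), and $\int_I\chi\,d\tau=O(\eta^2)$.

Step 2 applies unchanged and gives $D(\tau_2)\asymp x_1E_1$. As $\int_Ik\,d\tau$ is bounded, $x_1\asymp Z_1$. Hence $D(\tau_2)\asymp\varepsilon$.

*The case $\gamma>1/2$.* On $I$ we have $\nu^2\le F=O(\eta)$, and (6) reads
$$
\dot k=\kappa_*^2-k^2+O(\nu+|x-x_{\rm e}|+E). \tag{23}
$$
Hence $k=\kappa_*+O(\sqrt\eta)$ on $I$. By (11),
$$
E(\tau')\lesssim E(\tau)\,e^{-\kappa_*(\tau'-\tau)/2}\qquad\text{for }\tau\le\tau'\text{ in }I. \tag{24}
$$
By (5), $F_0(x)=O(\nu+E)$, so $|x-x_{\rm e}|\lesssim\nu+E$. Also $\int_I\nu\,d\tau=\ln(x(\tau_2)/x_1)$ is bounded. The error term of (23) thus has bounded integral, and hence so do $|k-\kappa_*|$ and $\chi$.

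The ratio $\nu/E$ is bounded at $\tau_1$ and tends to infinity at $\tau_2$. Fix a large constant $\lambda$, and let $\bar\tau$ be the last time in $I$ with $\nu=\lambda E$. On $[\bar\tau,\tau_2]$ we have $\dot\nu/\nu=k+O(1/\lambda)>0$. With (24) this gives $\int E\nu^{-1}d\tau=O(1/\lambda)$. So $A\asymp1$ there by (2), and $\nu E\asymp\varepsilon$ by (22).

In particular $\nu$, $E$ and $\xi=x-x_{\rm e}$ tend to zero at $\bar\tau$, which forces $\bar\tau\to\infty$. For large $n$ the bound $k=\kappa_*+O(\sqrt\eta)$ therefore applies at $\bar\tau$ with any smaller $\eta$. Thus $k(\bar\tau)\to\kappa_*$. At $\bar\tau$, (5) and (7) now give
$$
\frac{\kappa_*\xi}{x_{\rm e}}=\nu-\frac{\gamma E}{\kappa_*\sigma}+o(\nu),\qquad N_0=\Big(\frac{\kappa_*\xi}{x_{\rm e}}\Big)^2+o(\nu^2).
$$
Inserting these into the definition of $D$, we get
$$
D(\bar\tau)=\frac{\gamma x\nu E}{\sigma}\Big(\frac1{\kappa_*}+\frac{wv}{E}+O(1/\lambda)+o(1)\Big).
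$$
Here $1/\kappa_*>1$ and $|wv|/E\le\frac12+o(1)$. By (24), the change of $D$ on $[\bar\tau,\tau_2]$ is $O(E(\bar\tau)^2)=O(\varepsilon/\lambda)$. For large $\lambda$ we conclude that $D(\tau_2)\asymp\varepsilon$. ∎

The exponent in Theorem 4 tends to zero as $\gamma\to\gamma_{\rm cr}$ from either side. For $\gamma\to\infty$ it tends to $\pi/\sqrt3$, the value known for the Bartnik-McKinnon sequence [7].

## 7 BI Black Hole Solutions

The Hawking temperature is $T=AN'/4\pi$, evaluated at $x_{\rm H}$. For the abelian black hole it equals $T_\infty=F_0(x_{\rm H})/4\pi x_{\rm H}$.

**Theorem 5.** *Let $\gamma>0$ and $x_{\rm H}>0$. The masses and temperatures of the black holes with $n$ nodes satisfy*
$$
\begin{array}{lll}
x_{\rm H}<x_{\rm e}: & \Delta_n\asymp\exp\Big(-\dfrac{2\pi n}{\sqrt3+2\omega}\Big),\quad & T_n\asymp\Delta_n,\\[4mm]
x_{\rm H}=x_{\rm e}: & \Delta_n\asymp\exp\Big(-\dfrac{2\pi n}{\sqrt3+\omega}\Big), & T_n\asymp\Delta_n^{1/2},\\[4mm]
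x_{\rm H}>x_{\rm e}: & \Delta_n\asymp\exp\Big(-\dfrac{2\pi n}{\sqrt3}\Big), & T_n=T_\infty+O(\Delta_n).
\end{array}
$$
*For $\gamma\le1/2$ only the last case occurs.*

*Proof.* At the horizon $\dot Z=2\pi x_{\rm H}^2T$. For $x_{\rm H}\le x_{\rm e}$, convergence of the orbits on $[0,\tau_1]$ therefore gives $T_n\asymp Z_1$.

*The case $x_{\rm H}<x_{\rm e}$.* The proof of Theorem 4 for $\gamma>1/2$ used only that the limiting orbit has $E>0$ and tends to the throat. It applies here too, and gives $Z_1\asymp\varepsilon\asymp\Delta_n$ with the same rate.

*The case $x_{\rm H}=x_{\rm e}$.* The derivations of (23), (24) and (22) remain valid. By analytic dependence on $w_{\rm H}$ and the symmetry $w\to-w$, we now have $E\asymp w_{\rm H}^2$ and $\nu=O(w_{\rm H}^2)$ on $[0,\tau_1]$.

Since $x\ge x_{\rm e}$, (5) gives $\nu\asymp E+(x-x_{\rm e})$ on $[\tau_1/2,\tau_2]$. Thus $x_1-x_{\rm e}\gtrsim w_{\rm H}^2$, and so $\nu\gtrsim w_{\rm H}^2$ on $I$. By (24), $\int_IE\nu^{-1}d\tau$ is bounded. Therefore
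$$
A_1\asymp1,\qquad Z_1\asymp w_{\rm H}^2,\qquad \varepsilon\asymp Z_1E_1\asymp w_{\rm H}^4 .
$$
Equation (22) becomes $\pi n_I=\frac\omega2\ln(1/\varepsilon)+O(1)$.

The pair $(w,v)/w_{\rm H}$ converges to the solution of
$$
\dot W=V,\qquad \dot V=-\kappa_*\coth(\kappa_*\tau)\,V-W,\qquad W(0)=1,\quad V(0)=0 .
$$
Also $D(0)=0$, $\tau_2\to\infty$, and $\nu\to0$ at each fixed $\tau$. By (9), (24) and dominated convergence,
$$
\frac{D(\tau_2)}{w_{\rm H}^4}\to-\frac{2\gamma^2x_{\rm e}}{1+x_{\rm e}^4}\int_0^\infty WV^3d\tau=\frac{2\gamma^2x_{\rm e}}{1+x_{\rm e}^4}\int_0^\infty\kappa_*\coth(\kappa_*\tau)\,V^4d\tau>0 .
$$
Hence $D(\tau_2)\asymp\varepsilon$. The claims follow from (15), (16) and $Z_1\asymp\varepsilon^{1/2}$.

*The case $x_{\rm H}>x_{\rm e}$.* Now $\tau_2$ is bounded. On $[0,\tau_2]$ the pair $(w,v)/w_{\rm H}$ converges to a non-trivial solution of the linearized equations. So $E\asymp w_{\rm H}^2\asymp\varepsilon$ there, and this interval contains $O(1)$ zeros. Since $D(0)=0$, (9) gives $D(\tau_2)=O(\varepsilon^2)$. Lemma 4 then gives $\Delta_n\asymp\varepsilon\asymp e^{-2\pi n/\sqrt3}$.

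Finally, $F_{\rm H}=F_0(x_{\rm H})+O(\varepsilon)$. Also
$$
\ln A(x_{\rm H})=-2\gamma\int_0^\infty\frac{v^2}{\nu g}\,d\tau=O(\varepsilon),
$$
because the integrand is $O(\varepsilon\tau)$ near the horizon and $O(\varepsilon/x)$ elsewhere. This gives the estimate for $T_n$. ∎

## 8 Conclusions

SU(2) EBI theory with the ordinary trace has regular and black hole solutions for every node number, coupling and horizon radius. Outside the radius $\max(x_{\rm H},x_{\rm e})$ they converge to an abelian solution of unit magnetic charge, as the numerical results of [10] suggested. For large $n$ their masses lie strictly below the limiting mass.

The rate of convergence is governed by the friction $\kappa_*$ that the gauge field oscillations meet in the inner region. This region is a cone below $\gamma_{\rm cr}$ and a throat above it. At $\gamma_{\rm cr}$ the friction vanishes. All but $O(\ln n)$ nodes of the regular solutions then lie in the inner region, and the exponential law gives way to the power law of Theorem 3. The same coupling separates the divergent from the bounded sequences $b_n$, two behaviours contrasted in [11].

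We have not shown that the solution with $n$ nodes is unique. Theorems 2–5 do not need this, since they hold for every choice of solutions. It would be interesting to know whether the critical power law persists for the symmetrized trace [2].

## References

[1] M. Born and L. Infeld, Proc. Roy. Soc. A 144 (1934) 425.

[2] A. A. Tseytlin, Nucl. Phys. B 501 (1997) 41.

[3] D. Gal'tsov and R. Kerner, Phys. Rev. Lett. 84 (2000) 5955, hep-th/9910171.

[4] R. Bartnik and J. McKinnon, Phys. Rev. Lett. 61 (1988) 141.

[5] M. S. Volkov and D. V. Gal'tsov, JETP Lett. 50 (1989) 346; P. Bizoń, Phys. Rev. Lett. 64 (1990) 2844; H. P. Künzle and A. K. M. Masood-ul-Alam, J. Math. Phys. 31 (1990) 928.

[6] J. A. Smoller and A. G. Wasserman, Commun. Math. Phys. 151 (1993) 303; J. A. Smoller, A. G. Wasserman and S.-T. Yau, Commun. Math. Phys. 154 (1993) 377.

[7] P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. 163 (1994) 141.

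[8] P. Breitenlohner and D. Maison, *On the limiting solution of the Bartnik-McKinnon family*, gr-qc/9405014.

[9] B. Kleihaus, J. Kunz and A. Sood, *Sequences of Einstein-Yang-Mills-dilaton black holes*, hep-th/9605109.

[10] M. Wirschins, A. Sood and J. Kunz, *Non-Abelian Einstein-Born-Infeld black holes*, hep-th/0004130.

[11] V. V. Dyadichev and D. V. Gal'tsov, *Solitons and black holes in non-Abelian Einstein-Born-Infeld theory*, hep-th/0005099.

[12] C. R. Muniz, *Colored black holes in logarithmic nonlinear Yang-Mills theory*, arXiv:2608.07150.
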